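\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\rg}[2]{\texttt{#1}--\texttt{#2}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Obstructions to dominant regions]%
{Minimal obstructions to dominant regions \\ in noncrystallographic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kriloff proved that every antichain in the root order of type
$H_3$ or $I_2(m)$, with any root lengths, determines a nonempty dominant
region of the Catalan arrangement, and that exactly 16 antichains fail to
do so in type $H_4$. They also gave a criterion for failure in an arbitrary
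root system. We derive all three results from one observation: a minimal
certificate that a region is empty is supported on an antichain. Types
$H_3$ and $I_2(m)$ then require no list of antichains and no linear
equations. In type $H_4$ a short argument that can be checked by hand
replaces the computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

For a crystallographic root system, the correspondence between dominant
regions of the Catalan arrangement and antichains of positive roots goes
back to Shi~\cite{Sh} and Postnikov (see~\cite[Remark 2]{Rei}), and Cellini
and Papi~\cite{CP} proved it uniformly. Dorpalen-Barry and Stump~\cite{DS}
later matched both sets with the flats that meet the dominant chamber. The
noncrystallographic case was settled by Chen and Kriloff~\cite{CK}, and
theirs is the only proof that we know. (The root posets of Cuntz and
Stump~\cite{CS} are different posets, chosen for their enumerative
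properties.) Our purpose is to give a simpler proof.

We first fix notation. Let $\Phi$ be a finite root system in the sense
of~\cite{H}, so that the length of each orbit of roots is arbitrary. Let
$\Phi^+$ be the positive roots, and suppose that the simple roots
$\alpha_1,\dots,\alpha_n$ form a basis of the Euclidean space $V$. Write
$x^{(i)}$ for the coefficient of $\alpha_i$ in $x\in V$, and write
$x\leq y$ if $x^{(i)}\leq y^{(i)}$ for all $i$. As usual, $x<y$ means
$x\leq y$ and $x\neq y$. On $\Phi^+$ this is the \emph{root order}. The
hyperplanes $(v\mid\beta)=1$, for $\beta\in\Phi^+$, cut the chamber
\[ C=\{v\in V \mid (v\mid\alpha_i)>0 \text{ for all } i\} \]
into open pieces called \emph{dominant regions}. To an increasing (that is,
upward closed) set $I\subseteq\Phi^+$ we attach
\[ R_I=\{v\in C \mid (v\mid\beta)>1 \text{ for } \beta\in I,\ \
(v\mid\beta)<1 \text{ for } \beta\in\Phi^+\smallsetminus I\}. \]
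These sets are open, convex and disjoint. They cover the complement of the
hyperplanes in $C$, because $(v\mid\cdot)$ preserves order when $v\in C$.
So the dominant regions are the nonempty $R_I$, and $f:R_I\mapsto I$ is an
injection from dominant regions to increasing sets. Every increasing set is
the upward closure $I(\Lambda)$ of a unique antichain $\Lambda$. The
problem is therefore to decide which $R_I$ are empty.

In Section~\ref{se:trades} we express the emptiness of $R_I$ by a linear
inequality among roots, and show that a minimal such inequality involves an
antichain of at least three roots. Section~\ref{se:H3} deduces the main
theorem of~\cite{CK}, that $f$ is a bijection in types $H_3$ and $I_2(m)$
(Theorem~\ref{thm:main}). The proof in~\cite{CK} shows that antichains are
linearly independent, reduces to maximal antichains, finds a point of $C$
on the intersection of the hyperplanes of each, and perturbs that point.
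None of these steps occurs in our proof of Theorem~\ref{thm:main}.

In Section~\ref{se:H4} we recover the 16 empty regions of type $H_4$
(Theorem~\ref{thm:H4}). In~\cite{CK} this takes a classification of the 152
maximal antichains, with 99 tabulated linear systems, then a Maple
calculation covering 401 of the 429 antichains, and then separate arguments
for the other 28. Some inspection of the roots remains necessary here, but
it amounts to one small table of coefficient ranges and 13 antichains of
size four. Five inequalities and five vectors settle all cases.
Section~\ref{se:criterion} proves the general criterion of~\cite{CK}
(Theorem~\ref{thm:criterion}) in two paragraphs.

Several ingredients are borrowed. Chen and Kriloff already use comparisons
of convex combinations to show that their 16 regions are empty; the point
here is that such comparisons also show that all the others are nonempty.
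Partitioning $\Phi^+$ into chains is their idea, as is the passage to a
subsystem in Proposition~\ref{prop:independent}. The duality in
Lemma~\ref{lem:duality} is familiar from weighted voting~\cite{TZ}, where
the word ``trade'' comes from, and Lemma~\ref{lem:minimal} uses the
elimination step from the usual proof of Carath\'eodory's theorem. No
result of~\cite{CK} is assumed. We use only Gordan's theorem and standard
facts about root systems.

\section{Properties of Trades}
\label{se:trades}

Gordan's theorem~\cite{G} says that, given finitely many vectors in a
Euclidean space, either some vector has positive inner product with all of
them, or some nontrivial nonnegative combination of them is zero.
Throughout this section $I$ is an increasing set.

\subsection{Definition}
A \emph{trade} is a nonzero function $c:\Phi^+\to\mathbb{R}$ such that
\[ \sum_\beta c_\beta=0 \qquad\text{and}\qquad
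\sigma(c):=\sum_\beta c_\beta\,\beta\leq 0. \]
It is \emph{strict} if $\sigma(c)\neq0$. It \emph{blocks} $I$ if
$c_\beta\geq0$ for $\beta\in I$ and $c_\beta\leq0$ for $\beta\notin I$. An
\emph{obstruction} for $I$ is an inclusion-minimal set among the supports
of trades that block $I$.

\begin{lemma} \label{lem:duality}
If $c$ blocks $I$, then the inequalities defining $R_I$ that are indexed by
the support of $c$ have no common solution in $C$. Conversely, if
$R_I=\emptyset$, then some trade blocks $I$, so $I$ has an obstruction.
\end{lemma}

\begin{proof}
A common solution $v\in C$ would give
\[ 0\geq(v\mid\sigma(c))=\sum_\beta c_\beta\bigl((v\mid\beta)-1\bigr)>0. \]

Now let $R_I=\emptyset$. Then $I\neq\Phi^+$, since large multiples of any
point of $C$ lie in $R_{\Phi^+}$. In $V\oplus\mathbb{R}$ take the vectors
$(\alpha_i,0)$ for all $i$, $(\beta,-1)$ for $\beta\in I$, and $(-\beta,1)$
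for $\beta\in\Phi^+\smallsetminus I$. If $(v,t)$ had positive inner product
with all of them, we would have $t>0$ and $v/t\in R_I$. So Gordan's theorem
gives
\[ \sum_i a_i\alpha_i+\sum_\beta c_\beta\,\beta=0, \qquad
\sum_\beta c_\beta=0, \]
with coefficients not all zero, where $a_i\geq0$, $c\geq0$ on $I$, and
$c\leq0$ off $I$. The $\alpha_i$ are independent, so $c\neq0$. Thus $c$ is
a trade that blocks $I$.
\end{proof}

\begin{lemma} \label{lem:minimal}
Let $S$ be an obstruction for $I$. Then every strict trade with support
contained in $S$ blocks $I$, and $S$ is an antichain.
\end{lemma}

\begin{proof}
Let $c$ block $I$ and have support $S$. Suppose that a strict trade $c'$
supported in $S$ does not block $I$. Then $c_\beta c'_\beta<0$ for some
$\beta$, so there is a least $t>0$ for which $c+tc'$ vanishes somewhere on
$S$. We have $\sigma(c+tc')<0$, and no sign of $c$ has been reversed. Hence
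$c+tc'$ is a trade that blocks $I$ and has smaller support, a contradiction.

If $\gamma<\beta$ both lay in $S$, the strict trade with values $1$ at
$\gamma$ and $-1$ at $\beta$ would block $I$. Then $\gamma\in I$ and
$\beta\notin I$, although $I$ is increasing.
\end{proof}

\begin{corollary} \label{cor:three}
An obstruction $S$ for $I$ has at least three elements. If it has exactly
three, they can be named $\beta,\gamma,\delta$ so that, for some
$\mu=\lambda\gamma+(1-\lambda)\delta$ with $0<\lambda<1$, either
\begin{enumerate}
\item[(i)] $S\cap I=\{\beta\}$ and $\beta\leq\mu$, or
\item[(ii)] $S\cap I=\{\gamma,\delta\}$ and $\beta\geq\mu$.
\end{enumerate}
In both cases there are indices $i,j$ with
\begin{equation} \tag{*} \label{eq:cross}
\gamma^{(i)}<\beta^{(i)}<\delta^{(i)} \qquad\text{and}\qquad
\gamma^{(j)}>\beta^{(j)}>\delta^{(j)}.
\end{equation}
\end{corollary}

\begin{proof}
A trade takes both signs, and if its support consists of two roots then
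they are comparable. So $|S|\geq3$. If $|S|=3$, take a trade $c$ that
blocks $I$ and has support $S$, and let $\beta$ be the root whose sign
differs from the other two. Dividing $\sigma(c)\leq0$ by $|c_\beta|$ gives
(i) or (ii).

Recall that $S$ is an antichain. In case (i) choose $i$ with
$\gamma^{(i)}<\beta^{(i)}$. Then $\gamma^{(i)}<\mu^{(i)}$, so
$\beta^{(i)}\leq\mu^{(i)}<\delta^{(i)}$. In case (ii) choose $i$ with
$\beta^{(i)}<\delta^{(i)}$, and obtain
$\gamma^{(i)}<\mu^{(i)}\leq\beta^{(i)}$ in the same way. Exchanging
$\gamma$ and $\delta$ gives $j$.
\end{proof}

\section{The Bijection for Types $H_3$ and $I_2(m)$}
\label{se:H3}

\subsection{Type $I_2(m)$} \label{ss:I2}
We claim that $\Phi^+$ is a union of two chains. Put $\theta=\pi/m$, and
let $\rho_k$ be the positive root at angle $k\theta$, for $0\leq k\leq m-1$.
The vectors $x>0$ are those with angle in $[0,(m-1)\theta]$, and the
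vectors $x<0$ are those with angle in $[m\theta,(2m-1)\theta]$. If $j>k$
and $\rho_j,\rho_k$ have equal length, then $\rho_j-\rho_k$ has angle
$(j+k+m)\theta/2$. So these two roots are comparable unless $j+k=m-1$.

For even $m$, the two orbits are given by the even and the odd indices.
Each is therefore a chain, whatever the ratio of lengths. For odd $m$ all
roots have the same length, and the indices $k<m/2$ and $k>m/2$ give two
chains.

\subsection{Type $H_3$} \label{ss:H3}
Let $\tau=(1+\sqrt5)/2$, and number the simple roots along the Coxeter
graph, with the label $5$ on the first edge. We write a root as the word of
its coefficients, using the digits $\w0,\w1,\w2,\w3,\w4$ for the numbers
$0<1<\tau<\tau+1<2\tau$. For example,
$\w{231}=\tau\alpha_1+(\tau+1)\alpha_2+\alpha_3$. Roots are compared digit
by digit, and the 15 positive roots form three chains:
\begin{gather*}
\w{100}<\w{120}<\w{220}<\w{222}<\w{232}, \qquad
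\w{001}<\w{011}<\w{122}, \\
\w{010}<\w{210}<\w{211}<\w{231}<\w{331}<\w{332}<\w{342}.
\end{gather*}
Let $d_i$ denote the $i$th digit, read as an integer. Each of these words
satisfies
\begin{equation} \tag{**} \label{eq:narrow}
-1\leq d_p-d_q\leq 2 \qquad\text{whenever } p<q.
\end{equation}

\begin{theorem} \label{thm:main}
In type $H_3$, and in type $I_2(m)$ for every $m\geq2$ and every choice of
root lengths, the map $f$ from dominant regions to increasing sets is a
bijection.
\end{theorem}

\begin{proof}
Suppose that $R_I=\emptyset$. By Section~\ref{se:trades}, $I$ has an
obstruction $S$, which is an antichain of at least three roots. This is
impossible in type $I_2(m)$, where two chains cover $\Phi^+$. In type $H_3$
three chains cover $\Phi^+$, so $|S|=3$ and \eqref{eq:cross} holds. Then
$d_i-d_j$ is larger at $\delta$ than at $\gamma$ by at least $4$, which
contradicts~\eqref{eq:narrow}.
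\end{proof}

\section{The Empty Regions for Type $H_4$}
\label{se:H4}

\subsection{The roots}
Attach $\alpha_4$ to $\alpha_3$ in the Coxeter graph, and extend the
digits, still in increasing order, as follows.
\[ \begin{array}{c|c|c|c|c|c|c}
\w5&\w6&\w7&\w8&\w9&\w A&\w B\\ \hline
\tau+2&2\tau+1&2\tau+2&3\tau+1&3\tau+2&3\tau+3&4\tau+2
\end{array} \]
The simple reflection $s_i$ changes only the $i$th entry of a coefficient
vector $(x_1,x_2,x_3,x_4)$, replacing it by $\tau x_2-x_1$,
$\tau x_1+x_3-x_2$, $x_2+x_4-x_3$ or $x_3-x_4$, respectively.
Table~\ref{ta:roots} arranges the resulting 60 positive roots in four
increasing chains. Those ending in $\w0$ are the positive roots of $H_3$.

\begin{table}[ht]
\caption{The positive roots of type $H_4$}
\label{ta:roots}
\begin{tabular}{|c|l|}
\hline
$K_1$ & \texttt{1000 1200 2200 2220 2320 2331 2332 3332 3442 3642 6642 6762}\\
      & \texttt{6862 7862 7962 8962 8963}\\ \hline
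$K_2$ & \texttt{0100 2100 2110 2310 3310 3320 3420}\\ \hline
$K_3$ & \texttt{0010 0110 1220 1222 2222 2322 3322 3422 3632 6632 6732 6842}\\
      & \texttt{7842}\\ \hline
$K_4$ & \texttt{0001 0011 0111 2111 2311 3311 3331 3631 6631 6731 6751 6753}\\
      & \texttt{6763 6863 7863 7963 7973 8973 8A73 9A73 9B73 9B83 9B84}\\ \hline
\end{tabular}
\end{table}

The next fact is needed again in Section~\ref{se:criterion}, so we prove it
in all types.

\begin{proposition} \label{prop:independent}
In any root system, every antichain $\Lambda$ is linearly independent.
\end{proposition}

\begin{proof}
The roots in the span of $\Lambda$ form a root system whose simple roots
may be taken in $\Phi^+$, and $\Lambda$ is an antichain there too. So it is
enough to prove that $|\Lambda|\leq n$ always holds, and for this we may
take $\Phi$ irreducible.

In types $A$, $D$, $E$, two distinct roots at an acute angle differ by a
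root. So the members of $\Lambda$ have pairwise nonpositive inner products.
As they lie in an open half-space, they are independent.

In every other type $n$ chains cover $\Phi^+$. We have seen this for
$I_2(m)$, $H_3$ and $H_4$. For $B_n$ and $F_4$ we give chains that each lie
in one orbit, and hence remain chains when the lengths are changed. In
$B_n$ take $e_n<\dots<e_1$ and, for each $i<n$,
\[ e_i-e_{i+1}<\dots<e_i-e_n<e_i+e_n<\dots<e_i+e_{i+1}. \]
In $F_4$, with simple roots $e_2-e_3$, $e_3-e_4$, $e_4$,
$\frac12(e_1-e_2-e_3-e_4)$, the displayed chains for $i=1,2,3$ cover the
long positive roots, and two of them join because $e_3+e_4<e_1-e_2$. By the
symmetry of the Coxeter graph, two chains also cover the short positive
roots.
\end{proof}

\subsection{Five trades}
Each row of Table~\ref{ta:trades} gives roots $x,y,z,u$ of $H_4$ with
$\tau x+y<\tau z+u$, as the two evaluated sums show. The coefficients of
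$\tau x+y-\tau z-u$ thus form a strict trade, which blocks $I$ exactly when
$x,y\in I$ and $z,u\notin I$. Rows (a), (b), (e) appear
in~\cite[Appendix]{CK}, as do (c) and (d) with $\w{3320}$ in place of
$\w{3420}$.

\begin{table}[ht]
\caption{Five strict trades in type $H_4$}
\label{ta:trades}
$\begin{array}{|c||cc|cc||c|c||l|}
\hline
 & x & y & z & u & \tau x+y & \tau z+u & \text{Undecided roots}\\ \hline\hline
\text{(a)}&\w{2111}&\w{2111}&\w{1222}&\w{3310}&\w{6333}&\w{6753}
 &\w{2220},\w{2320},\w{3320},\w{3420}\\
\text{(b)}&\w{2220}&\w{2311}&\w{1222}&\w{3310}&\w{6751}&\w{6753}
 &\w{2111}\\
\text{(c)}&\w{1222}&\w{3420}&\w{2331}&\w{2331}&\w{6863}&\w{6993}
 &\w{3310},\w{3320},\w{3311},\w{3331}\\
\text{(d)}&\w{2222}&\w{3420}&\w{2331}&\w{3311}&\w{7863}&\w{7973}
 &\w{1222},\w{3320},\w{3331}\\
\text{(e)}&\w{2322}&\w{3320}&\w{2331}&\w{3311}&\w{7963}&\w{7973}
 &\w{1222},\w{2222}\\ \hline
\end{array}$
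\end{table}

\begin{theorem} \label{thm:H4}
In type $H_4$, the set $R_I$ is empty if and only if one of the trades
\textup{(a)--(e)} blocks $I$. The increasing sets missing from the image of
$f$ are therefore exactly $I(\Lambda_1),\dots,I(\Lambda_{16})$, where, with
the numbering of~\cite{CK},
\[ \begin{array}{lll}
\Lambda_1=\{\w{2111}\}, & \Lambda_7=\{\w{2111},\w{2320}\},
 & \Lambda_{13}=\{\w{1222},\w{3320},\w{3311}\},\\
\Lambda_2=\{\w{2220},\w{2111}\}, & \Lambda_8=\{\w{2111},\w{3320}\},
 & \Lambda_{14}=\{\w{1222},\w{3311},\w{3420}\},\\
\Lambda_3=\{\w{2220},\w{2311}\}, & \Lambda_9=\{\w{2111},\w{3420}\},
 & \Lambda_{15}=\{\w{1222},\w{3420},\w{3331}\},\\
\Lambda_4=\{\w{1222},\w{3310}\}, & \Lambda_{10}=\{\w{2222},\w{3320}\},
 & \Lambda_{16}=\{\w{2222},\w{3420},\w{3331}\},\\
\Lambda_5=\{\w{1222},\w{3320}\}, & \Lambda_{11}=\{\w{2222},\w{3420}\},\\
\Lambda_6=\{\w{1222},\w{3420}\}, & \Lambda_{12}=\{\w{3320},\w{2322}\}.
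\end{array} \]
\end{theorem}

\begin{proof}
If a trade blocks $I$, then $R_I=\emptyset$ by Lemma~\ref{lem:duality}.
Conversely, let $R_I=\emptyset$ and let $S$ be an obstruction for $I$. It
is an antichain, and four chains cover $\Phi^+$, so $|S|$ is $3$ or $4$.

\smallskip
\textbf{Step 1}: Suppose that $|S|=3$, and use the notation of
Corollary~\ref{cor:three}. Table~\ref{ta:ranges} is read off from
Table~\ref{ta:roots}.

\begin{table}[ht]
\caption{The range of $d_i$ over the positive roots with $d_j=k$}
\label{ta:ranges}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$(i,j)$ & $k=\w0$ & $\w1$ & $\w2$ & $\w3$ & $\w4$ & $\w5$ & $\w6$ & $\w7$
 & $\w8$ & $\w9$\\ \hline\hline
$(2,1)$ & \rg01 & \rg02 & \rg13 & \rg36 & & & \rg68 & \rg89 & \rg9A & \rg AB\\
$(1,3)$ & \rg02 & \rg03 & \rg13 & \rg26 & \rg37 & $\w6$ & \rg68 & \rg79 & $\w9$ &\\
$(2,3)$ & \rg02 & \rg03 & \rg24 & \rg37 & \rg48 & $\w7$ & \rg79 & \rg9B & $\w B$ &\\
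$(1,4)$ & \rg03 & \rg06 & \rg18 & \rg69 & $\w9$ &&&&&\\
$(2,4)$ & \rg04 & \rg07 & \rg29 & \rg7B & $\w B$ &&&&&\\
$(3,4)$ & \rg02 & \rg05 & \rg26 & \rg58 & $\w8$ &&&&&\\ \hline
\end{tabular}
\end{table}

After exchanging $\gamma$ and $\delta$ if necessary, the pair $(i,j)$
in~\eqref{eq:cross} labels one of its rows. In that row, the top of some
range must exceed by at least $2$ the bottom of a range at least two
columns to its right. This happens only for columns $\w0$ and $\w2$ of rows
$(1,4)$ and $(2,4)$. So $d_4$ takes the values $2,1,0$ at
$\gamma,\beta,\delta$, and either $d_1$ takes the values $1,2,3$ or $d_2$
takes the values $2,3,4$. The two possibilities are
\begin{align*}
&\gamma=\w{1222}, && \beta\in\{\w{2111},\w{2311},\w{2331}\},
 && \delta\in\{\w{3310},\w{3320},\w{3420}\};\\
&\gamma\in\{\w{1222},\w{2222}\},
 && \beta\in\{\w{2311},\w{3311},\w{2331},\w{3331}\}, && \delta=\w{3420}.
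\end{align*}

In case (i) of the corollary, the fourth coefficient gives
$1\leq\lambda\tau$. Hence
\[ \beta^{(2)}\leq\lambda\tau+2\tau(1-\lambda)\leq2\tau-1<\tau+1. \]
So $\beta=\w{2111}$ and $\gamma=\w{1222}$. Since
$\w{3310}\leq\delta\notin I$, trade (a) blocks $I$.

In case (ii) we have $\beta^{(3)}\geq\mu^{(3)}>1$, so $\beta$ is $\w{2331}$
or $\w{3331}$. Thus $\w{2331}\notin I$, while $\w{3420}\in I$ because
$\delta\in I$. If $\gamma=\w{1222}$, then (c) blocks $I$. If
$\gamma=\w{2222}$, then $\beta^{(1)}\geq\mu^{(1)}>\tau$. So
$\beta=\w{3331}>\w{3311}$, and (d) blocks $I$.

\smallskip
\textbf{Step 2}: Suppose that $|S|=4$, so that $S$ has one root in each
chain. Its root $\eta\in K_4$ is at most $\w{3331}$, because $\w{3631}$
lies above all of $K_2$.

Assume first that $\eta\leq\w{0111}$. Every root outside $K_4$ with
$d_4\neq0$ lies above $\w{0111}$, so the other three roots of $S$ belong to
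$H_3$. By Theorem~\ref{thm:main} we can choose positive values of
$(v\mid\alpha_1)$, $(v\mid\alpha_2)$, $(v\mid\alpha_3)$ so that the
inequalities defining $R_I$ hold at all positive roots of $H_3$. If
$\eta\in I$, take $(v\mid\alpha_4)>1$. If $\eta\notin I$, then
$\eta-\alpha_4$ is zero or a positive root of $H_3$ outside $I$, so a small
positive $(v\mid\alpha_4)$ gives $(v\mid\eta)<1$. Either way $v\in C$
satisfies all the inequalities indexed by $S$, contrary to
Lemma~\ref{lem:duality}.

Four values of $\eta$ remain. The roots incomparable with each of them form
the following intervals of the other chains.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$\eta$ & $K_1$ & $K_2$ & $K_3$\\ \hline\hline
$\w{2111}$ & \rg{1200}{2320} & \rg{2310}{3420} & \rg{1220}{1222}\\
$\w{2311}$ & \rg{2220}{2320} & \rg{3310}{3420} & \rg{1220}{2222}\\
$\w{3311}$ & \rg{2220}{2332} & \rg{3320}{3420} & \rg{1220}{2322}\\
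$\w{3331}$ & $\w{2332}$ & $\w{3420}$ & \rg{1222}{3422}\\ \hline
\end{tabular}
\end{center}
Choosing pairwise incomparable roots from the intervals in a row leaves the
13 sets in Table~\ref{ta:four}.

\begin{table}[ht]
\caption{The remaining antichains of size four}
\label{ta:four}
$\begin{array}{|c|c|c|c||c|c|}
\hline
K_1&K_2&K_3&K_4&\text{Trade or vector}&(v\mid\beta)\\ \hline\hline
\w{2220}&\w{2310}&\w{1222}&\w{2111}&(\tau^3,1,\tau,\tau)&\tau^5\\
\w{2220}\text{ or }\w{2320}&\w{3310}&\w{1222}&\w{2111}&\text{(a)}&\\ \hline
\w{2220}&\w{3310}&\w{1222}&\w{2311}&\text{(b)}&\\
\w{2320}&\w{3310}&\w{1222}&\w{2311}&(1,1,\tau,1)&\tau^4\\
\w{2320}&\w{3310}&\w{2222}&\w{2311}&(1,\tau,\tau,1)&2\tau^3\\ \hline
\w{2331}&\w{3320}&\w{1222},\w{2222}\text{ or }\w{2322}&\w{3311}&\text{(e)}&\\
\w{2331}&\w{3420}&\w{1222}\text{ or }\w{2222}&\w{3311}&\text{(d)}&\\
\w{2331}&\w{3420}&\w{2322}&\w{3311}&(\tau,\tau,1,\tau)&\tau^5\\ \hline
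\w{2332}&\w{3420}&\w{3322}&\w{3331}&(1,\tau^3,1,\tau)&\tau^6\\ \hline
\end{array}$
\end{table}

Five rows specify a vector $v\in C$ by its inner products with
$\alpha_1,\dots,\alpha_4$. In each of these rows $(v\mid\beta)$ has the same
value, shown in the last column, at all four roots $\beta$. A trade $c$
supported on those roots would have $(v\mid\sigma(c))=0$ and hence
$\sigma(c)=0$, contrary to Proposition~\ref{prop:independent}. So $S$ is
none of these five sets.

Each of the other sets contains the support of the trade named, after the
root $x$ of that trade has been replaced, if necessary, by a smaller root
of $K_3$. The replacement gives another strict trade, which blocks $I$ by
Lemma~\ref{lem:minimal}. Since $I$ is increasing, the named trade blocks
$I$ as well. This proves the first assertion.

\smallskip
\textbf{Step 3}: It remains to list the blocked sets. The conditions
$x,y\in I$ and $z,u\notin I$ decide the membership of every root that is at
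least $x$ or $y$, or at most $z$ or $u$. The other roots are in the last
column of Table~\ref{ta:trades}, and $I$ may meet them in any upward closed
subset. For (a) they form a chain, which gives
$\Lambda_1,\Lambda_2,\Lambda_7,\Lambda_8,\Lambda_9$. For (c) they form a
diamond, which gives
$\Lambda_4,\Lambda_5,\Lambda_6,\Lambda_{13},\Lambda_{14},\Lambda_{15}$.
In (b) we may assume $\w{2111}\notin I$, since otherwise (a) applies, and we
get $\Lambda_3$. In (d) we may assume $\w{1222}\notin I$, in view of (c),
and we get $\Lambda_{10},\Lambda_{11},\Lambda_{16}$. In (e) we may assume
$\w{2222}\notin I$, in view of (d), and we get $\Lambda_{12}$.
\end{proof}

\subsection{Remark}
The roots occurring in Theorem~\ref{thm:H4} are numbered in~\cite{CK} as
follows.
{\small
\[ \setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c|c}
13&14&16&17&18&19&20&21&22&23&24&25&28\\ \hline
\w{2220}&\w{1222}&\w{2111}&\w{2320}&\w{2222}&\w{3310}&\w{2311}&\w{3320}
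&\w{2322}&\w{3311}&\w{2331}&\w{3420}&\w{3331}
\end{array} \]}

\section{Criterion for the Bijection}
\label{se:criterion}

Let $\Phi$ again be any root system, with any root lengths. For a nonempty
antichain $\Lambda$, let $\Int_C(\Lambda)$ be the set of $v\in C$ such that
$(v\mid\beta)=1$ for all $\beta\in\Lambda$.

\begin{theorem} \label{thm:criterion}
The map $f$ is a bijection if and only if $\Int_C(\Lambda)\neq\emptyset$
for every nonempty antichain $\Lambda$.
\end{theorem}

\begin{proof}
$\Rightarrow)$ Suppose that $\Int_C(\Lambda)=\emptyset$, and let $U$ be the
span of the differences of members of $\Lambda$. Then
$C\cap U^\perp=\emptyset$, since a point of this set could be rescaled to
lie in $\Int_C(\Lambda)$. Gordan's theorem, applied to the projections of
the $\alpha_i$ to $U^\perp$, gives $x\in U$ with $x>0$. By the definition
of $U$ we have $-x=\sigma(c)$ for a trade $c$ supported in $\Lambda$. Let
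$I$ be the upward closure of $\{\beta\mid c_\beta>0\}$. Since $\Lambda$ is
an antichain, $I$ contains no root with $c_\beta<0$. So $c$ blocks $I$, and
$R_I=\emptyset$ by Lemma~\ref{lem:duality}.

$\Leftarrow)$ Suppose that $R_I=\emptyset$ for some increasing set $I$. By
Lemmas~\ref{lem:duality} and~\ref{lem:minimal}, there is a trade $c$ whose
support is an antichain $\Lambda$. It is strict by
Proposition~\ref{prop:independent}. A point $v\in\Int_C(\Lambda)$ would
give $0>(v\mid\sigma(c))=\sum_\beta c_\beta=0$. Hence
$\Int_C(\Lambda)=\emptyset$.
\end{proof}

\end{document}
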